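\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\ord{\operatorname{ord}}
\def\Norm{\operatorname{Norm}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}

\begin{document}
\title{Primitive divisors on all twists of the Fermat cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on a minimal model of any elliptic curve over $\Q$ with
$j=0$, every term of an elliptic divisibility sequence after the fifth
has a primitive divisor. On the curves $u^3+v^3=m$, with $m$ cube-free,
every term after the fourth has two primitive prime divisors. Both
bounds are attained.
\end{abstract}

\maketitle

\section{Statement of Main Theorems}

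Let $E$ be an elliptic curve over $\Q$ with $j$-invariant $0$, given by
a global minimal Weierstrass equation. These are the elliptic curves
which become isomorphic to the Fermat cubic over $\bar\Q$. For a
non-torsion point $P\in E(\Q)$, write
\[
x(nP)=A_n/B_n^2
\]
in lowest terms, with $B_n>0$. Our main result is as follows.

\begin{theorem}\label{main}
For every such $E$ and $P$, and every $n>5$, the term $B_n$ has a
primitive divisor.
\end{theorem}

\begin{definition}
A prime is a \emph{primitive divisor} of a term in a sequence of
non-zero integers if it divides that term and no earlier one.
\end{definition}

Now let $m$ be a cube-free integer, and let $R$ be a non-torsion
rational point on
\[
C:\quad U^3+V^3=mW^3.
\]
Write $nR=(U_n,V_n,W_n)$ in coprime integers, with $W_n>0$. Everest,
Ingram and Stevens~\cite{eis} proved that $W_n$ has a primitive divisor
for all $n>1$. The sequence $(W_n)$ is the special case of $(B_n)$ in
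which $E$ is $y^2+my=x^3$ and $P$ is the image of a rational point under
a $3$-isogeny. Theorem~\ref{main} removes both restrictions. For $(W_n)$
itself, it leads to a second primitive divisor.

\begin{theorem}\label{two}
For every $n>4$, and for $n=3$, the term $W_n$ has at least two distinct
primitive prime divisors.
\end{theorem}

Neither theorem admits a smaller bound. The point $(6,18)$ on
$y^2=x^3+108$ has $x(5P)=366$, so $B_5=1$. For $m=7$ and $R=(2,-1,1)$,
the sequence $(W_n)$ begins
\[
1,\quad 3,\quad 2\cdot19,\quad 3\cdot61,\quad 29\cdot1381.
\]
Thus Theorem~\ref{two} fails for $n=2$ and $n=4$, and `two' cannot be
replaced by `three'.

If $D$ is a sixth-power-free integer, then $y^2=x^3+D$ is minimal unless
$D\equiv16\pmod{64}$. In that case the minimal model has abscissa $x/4$
and has three points modulo $2$, so the primes supplied by
Theorem~\ref{main} are odd. The theorem therefore holds for all of these
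equations too. This gives the first part of the following corollary. The
second part follows from Theorem~\ref{two}, and from~\cite{eis} when
$n=4$.

\begin{corollary}\label{cor}
If $D$ is sixth-power-free and $P$ is a non-torsion rational point on
$y^2=x^3+D$, then $nP$ is not integral for $n>5$. If $m$ is cube-free,
then $W_n$ is not a prime power for $n>2$.
\end{corollary}

Section~\ref{context} describes earlier work and the plan of the proof.

\section{Primitive prime divisors}\label{context}

The theorems of Bang and Zsigmondy give a primitive divisor of
$a^n-b^n$ for all $n>6$, when $a>b>0$ are coprime. Schinzel~\cite{schin}
found conditions under which there are two. For Lucas and Lehmer
sequences, Bilu, Hanrot and Voutier~\cite{bhv} obtained the sharp bound
$n>30$.

\subsection{Elliptic curves}
Silverman~\cite{silabc} showed that only finitely many terms of an
elliptic divisibility sequence lack a primitive divisor. Ingram and
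Silverman~\cite{is} bounded the number of these terms uniformly in a
family of twists, but not their indices. For $j=0$ and each fixed
$n\ge5$, Ingram~\cite{pi} reduced the search for exceptions to Thue
equations, and Yabuta~\cite{yab} treated the indices $2^k\ge8$. Related
results for $j=1728$ are in~\cite{ver,vy}.

Both parts of Corollary~\ref{cor} have been studied before.
Ghadermarzi~\cite{gh} showed that, if $nP$ is integral and $n>5$, then
$n$ is a prime $\ge11$, and that at most one $n\ge29$ can occur.
Everest, Phuksuwan and Stevens~\cite{eps} bounded the number of prime
power terms $W_n$ and excluded $2<n\le22$. They bounded the index
assuming either the $abc$ conjecture or that $R$ is itself the image of
a rational point under a $3$-isogeny.

We do not classify the exceptions with $n\le5$, and our methods do not
give the uniform bound expected over all elliptic curves.

\subsection{Comparison with the classical theory}
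The hard Lucas sequences are those for which the ratio of the roots can
be very close to a root of unity. Here the corresponding difficulty is
that $P$ can be very close to a torsion point in $E(\mathbb R)$.
In~\cite{eis} it is avoided, because the isogeny supplies a factor of
$W_n$ coming from torsion points which are not real. For a general point
$P$ and a prime $n\equiv2\pmod3$ there is no such factor, and a
Diophantine approximation theorem is needed.

\subsection{The structure of the proof}
Let $\hat h$ be the canonical height and $\lambda_\infty$ the
archimedean local height, normalized as in~\cite[Chapter VI]{ataec}.
Thus $\hat h$ differs boundedly from half the Weil height of $x$. After
the local analysis of Section~\ref{local}, we prove the following in
Section~\ref{large}.

\begin{theorem}\label{approx}
Let $E$ and $P$ be as in Theorem~\ref{main}, and let $(n_0,\kappa)$ be
one of $(17,0.96)$, $(22,0.7)$, $(34,0.55)$. Then
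\[
\lambda_\infty(nP)<\kappa\,\hat h(nP)\qquad\text{for all }n\ge n_0.
\]
\end{theorem}

The proof is a Thue--Siegel argument on $E\times E$, in the spirit of
Bombieri~\cite{bom}, with a divisor of the kind introduced by
Vojta~\cite{voj} and an interpolation determinant in the sense of
Laurent~\cite{lau}. Weighted jets, interpolated by means of an ample
divisor on a blow-up, are used in this way in~\cite{oai}. Bounding the
multiplicities of a curve by differentiating its equation is familiar
from Dyson's lemma and from~\cite{el}. The constants are small because
we use an orbit of three points under complex multiplication, and
estimate the determinant with the exact canonical metric.

This leaves the indices $6,7,8,10,11,13,14$. As in~\cite{eis,pi}, each
leads to Thue equations. Five of them are treated in
Section~\ref{specific}. In Section~\ref{special} we settle $n=10$ and
$n=11$ by Skolem's $p$-adic method. Theorem~\ref{two} is proved in
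Section~\ref{second}. Splitting a term according to the kernels of
complex multiplications, as we often do, goes back to~\cite{pi,str}.

\section{Local arithmetic}\label{local}

\subsection{Heights}
Let $\omega=e^{2\pi i/3}$ and $\vartheta=\sqrt{-3}$, so that
$\operatorname{End}(E)=\Z[\omega]$. Take a model $y^2=x^3+D$ of $E$, and
put $\xi=x^3/4D$. This function is unchanged by twisting. Write
\[
\xi(P)=s/t,\quad \gcd(s,t)=1,\quad
g=\min\{\tfrac32,\ord_3(4s+t)\},\quad h=\hat h(P).
\]
The values $\xi=\infty,0,-1,-\frac14,2$ belong to torsion points, so
they do not occur. We call them the \emph{torsion values}. We have
\begin{equation}\label{maps}
\xi(2P)=\frac{s'}{t'},\qquad \xi(\vartheta P)=-\frac{(s+t)^3}{27s^2t},
\end{equation}
where $s'=s(s-2t)^3$ and $t'=t(4s+t)^3$. We regard $\vartheta P$ as a
rational point on the twist $y^2=x^3-27D$.

Over a suitable number field, $E$ has good reduction everywhere. At a
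place $v\mid p$ we then have $\lambda_v=\frac12\log\max\{1,|x|_v\}$ on a
smooth model, where $|p|_v=1/p$. So $\lambda_v\ge0$, with strict
inequality exactly on the kernel of reduction, and
\begin{equation}\label{dist}
\lambda_v(\gamma Q)=\sum_{\gamma T=O}\lambda_v(Q-T)
\qquad(0\ne\gamma\in\Z[\omega]).
\end{equation}
For $p\ne3$ a smooth model is $y^2+y=x^3$, on which $\xi=x^3$. For $p=3$
one is $y^2=x^3-\sqrt3x^2+x$, on which $4\xi+1=3^{3/2}y^2$. Hence
\begin{equation}\label{lamp}
\begin{aligned}
\lambda_p&=\tfrac16\max\{0,-\ord_p\xi\}\log p\qquad(p\ne3),\\
\lambda_3&=\tfrac16\max\{0,\tfrac32-\ord_3(4\xi+1)\}\log3.
\end{aligned}
\end{equation}
The finite part $\lambda_f=\hat h-\lambda_\infty$ of the height is
therefore
\begin{equation}\label{lamf}
\lambda_f(P)=\tfrac16\log\bigl(3^{3/2-g}|t|\bigr).
\end{equation}
If $\psi_d$ is the division polynomial of $y^2=x^3+D$, then
(see~\cite[Chapter VI]{ataec})
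\begin{equation}\label{mult}
\lambda_\infty(dP)=d^2\lambda_\infty(P)-\log|\psi_d(P)|
+\frac{d^2-1}{12}\log(432D^2).
\end{equation}

\begin{lemma}\label{heights}
Put $M=\max\{|s|,|t|\}$, $M'=\max\{|s'|,|t'|\}$ and $M^*=3^{-4g}M'$.
\begin{enumerate}
\item[(a)] We have $M'\ge0.78^3M^4$, and
\[
0.78M\le3^ge^{6h}\le5M,\qquad 0.78M^*\le e^{24h}\le5M^*.
\]
\item[(b)] We have $0\le\lambda_f(P)\le h+0.32$.
\item[(c)] If $\xi(P)\notin\{\frac12,\frac15\}$, then $M^*\ge16$ and
$h>0.105$. In every case $M^*\ge5$ and $h>0.069$.
\end{enumerate}
\end{lemma}

\begin{proof}
For real $s,t$ we have $0.78^3M^4\le M'\le125M^4$. For the lower bound,
suppose first that $M=t=1$. Then $|t'|\ge0.78^3$ if $s\ge-0.055$, and
$|s'|\ge0.78^3$ otherwise. If $M=s=1$, use $s'$ when $t\le0.1$ and $t'$
otherwise.

The function $G(s,t)=3^{3/2}|t|e^{6\lambda_\infty}$, where
$\lambda_\infty$ is evaluated at a point with $\xi=s/t$, extends to a
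positive continuous function of degree one on
$\mathbb R^2\setminus\{0\}$. By~\eqref{mult}, $G(s',t')=G(s,t)^4$.
Iterating gives $0.78M\le G(s,t)\le5M$. As $G(s,t)=3^ge^{6h}$
by~\eqref{lamf}, this proves (a). It also gives
$\lambda_\infty(P)\ge\frac16\log0.78-\frac14\log3>-0.32$, which is (b).

For (c), write $(s-2t)/(4s+t)=u/v$ in lowest terms. Then
\begin{equation}\label{uv}
(s,t)=3^{\lceil g\rceil-2}(u+2v,\;v-4u),
\end{equation}
and $g=\frac32$ exactly when $u\not\equiv v\pmod3$. Hence
\[
M^*=c\max\{|u^3(u+2v)|,\;|v^3(v-4u)|\},
\]
with $c=1$ if $u\not\equiv v\pmod 3$ and $c=\frac19$ otherwise. In the
second case $3$ divides $u+2v$ and $v-4u$, but not $uv$. So $M^*<16$
forces $|u|,|v|\le2$. Apart from torsion values, this leaves
$\pm(u,v)=(1,-2)$ and $(1,-1)$. These have $\xi=\frac12,\frac15$ and
$M^*=\frac{16}3,5$. They also have
$\xi(3P)=-\frac1{54},\frac1{320}$, so (a) applied to $3P$ gives
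$e^{54h}>42$. For all other points, $e^{24h}\ge0.78\cdot16$.
\end{proof}

\subsection{The primitive part}
The \emph{rank of apparition} $r_p$ of a prime $p$ is the order of $P$
in $E(\Q_p)/E_1(\Q_p)$. Thus $p\mid B_d$ exactly when $r_p\mid d$. Bad
reduction is additive, so the component group $E(\Q_p)/E_0(\Q_p)$ has
order at most $4$. Reduction at $3$ is always bad. It follows that
\begin{equation}\label{ranks}
r_2\le8,\qquad r_3\mid9\ \text{ or }\ r_3\mid12.
\end{equation}
Let $\nu(n)$ be the number of distinct prime factors of $n$, and put
\[
\Psi_n=\prod_{d\mid n}B_d^{\mu(n/d)},\qquad
J(n)=\sum_{d\mid n}\mu(n/d)d^2.
\]

\begin{lemma}\label{prim}
Let $n\ge5$. Then $\Psi_n$ is an integer, and for every prime $p$,
\begin{equation}\label{psi}
\ord_p(\Psi_n)\log p=\sum_{d\mid n}\mu(n/d)\lambda_p(dP).
\end{equation}
Suppose that $p\mid\Psi_n$, but that $p$ is not a primitive divisor of
$B_n$. Then $n=r_pp^i$ with $i\ge1$, $p^2\nmid\Psi_n$, and
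$\lambda_p(\frac npP)\ge\log p$. In particular, if $B_n$ has no
primitive divisor, then $\Psi_n$ is a square-free divisor of $n$.
\end{lemma}

\begin{proof}
The formal group gives $\ord_pB_{dk}=\ord_pB_d+\ord_pk$ whenever
$p\mid B_d$. This holds for $p=2$ as well, because $c_4=0$ makes $a_1$
even. So $\ord_p\Psi_n$ equals $\ord_pB_n$ if $n=r_p$, equals $1$ if
$n=r_pp^i$ with $i\ge1$, and is $0$ otherwise.

The difference $\lambda_p(dP)-\ord_p(B_d)\log p$ is non-negative on
$E_0(\Q_p)$, and depends only on the class of $\pm dP$ in the component
group (see~\cite{cps}). If the class of $P$ has order $c\le4$, the
difference thus depends only on $\gcd(d,c)$. Its M\"obius transform
vanishes unless $n\mid c$, which proves~\eqref{psi}.
\end{proof}

\begin{remark}\label{rad}
Suppose that $n'\mid n$, and that $n'$ and $n$ have the same prime
factors. If $(n/n')P$ has order $n'$ in some quotient group, then $P$
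has order $n$ there (compare~\cite{ver}). So it is enough to prove
Theorem~\ref{main} for square-free $n\ge6$ and for $n=8,9,25$.
\end{remark}

We record, for $k\ge5$ prime to $3$, the elementary bounds
\begin{equation}\label{elem}
2^{\nu(k)}\le0.4k,\quad J(k)>0.68k^2,\quad
\sum_{d\mid k,\ \mu(d)=-1}\frac1{d^2}<\frac{27}{8\pi^2}<0.342.
\end{equation}

\subsection{The isogeny}\label{isog}
Put $\chi(P)=\lambda_f(\vartheta P)-\lambda_f(P)$, which is non-negative
by~\eqref{dist}. From~\eqref{maps}, \eqref{lamf} and the identity
$4(s+t)^3-27s^2t=(s-2t)^2(4s+t)$, we find in each of the three cases for
$g$ that
\begin{equation}\label{chi}
\chi(P)=\tfrac13\log\bigl(3^{3/2-g}|s|\bigr),\qquad
\chi(\vartheta P)=\log\bigl(3^{1/2-g}|s+t|\bigr).
\end{equation}
For $k>1$ prime to $3$, and $j\ge0$, define
\[
\Theta_p(j,k)=\sum_{d\mid k}\mu(k/d)
\bigl(\lambda_p(\vartheta^jdP)-\lambda_p(\vartheta^{j-1}dP)\bigr),
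\]
omitting the second term when $j=0$. Let
$\Theta(j,k)=\sum_p\Theta_p(j,k)$.

\begin{lemma}\label{theta}
\textup{(a)} Each $\Theta_p(j,k)$ is non-negative. For fixed $k$ and
$p\ne3$, it is positive for at most one $j$.

\textup{(b)} Suppose that $j\ge1$, and that $Q=\vartheta^{j-1}P$ lies on
a curve with $D<0$. Then
\[
\Theta(j,k)\ge2J(k)\hat h(Q)-0.39\cdot2^{\nu(k)},
\]
and this exceeds $\log3k$ when $k\ge5$.
\end{lemma}

\begin{proof}
By~\eqref{dist}, $\Theta_p(j,k)$ is the sum of $\lambda_v(P-T'-T'')$
over all $T'$ of order $k$ and all $T''$ with annihilator
$(\vartheta^j)$. Reduction is injective on $3$-power torsion when
$p\ne3$, and (a) follows.

A rational point on a curve with $D<0$ has $-4\le t/s<0$. Its height
therefore exceeds $0.105$, and $M'\le729s^4$. Lemma~\ref{heights}(a) now
gives $0.78\le3^ge^{6h}/|s|\le7.8$. By~\eqref{chi}, the values of
$\chi-2\hat h$ at the multiples of $Q$ lie in an interval of length
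$\frac13\log10<0.78$. This proves the inequality. By~\eqref{elem}, its
right side is at least $0.1428k^2-0.156k>\log3k$ for $k\ge5$.
\end{proof}

One of $P$ and $\vartheta P$ lies on a curve with $D<0$. So, for $k\ge5$
prime to $3$,
\[
\log\Psi_{3k}=\Theta(1,k)+\Theta(2,k)>\log3k.
\]
The proof also shows that $\chi\ge2\hat h-0.14$ when $D<0$. Hence
\[
\log\Psi_9=\chi(3P)+\chi(3\vartheta P)\ge18\cdot0.105-0.14>\log3.
\]
By Lemma~\ref{prim}, Theorem~\ref{main} holds for these indices.

\section{The proof for large indices}\label{large}

\subsection{Preliminaries}
Write $E(\C)=\C/\Omega\Z[\omega]$, where
$\Omega=2\pi|\eta(\omega)|^2=4.027\ldots$ and $\eta$ is Dedekind's
function. The discriminant of this lattice has modulus $1$, and its
covolume is $V=\sqrt3\,\Omega^2/2$. Then
$\lambda_\infty(z)=\pi|z|^2/2V-\log|\sigma(z)|$. The Taylor series of
$\log(\sigma(z)/z)$, together with
$\sum_{0\ne\gamma\in\Z[\omega]}|\gamma|^{-6}<6.4$, gives
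\begin{equation}\label{near}
0\le\lambda_\infty(z)+\log|z|\le2|z|^2/\Omega^2
\qquad(|z|\le\Omega/\sqrt3).
\end{equation}
Every point has a logarithm in this disc. Also
$\lambda_\infty\le\hat h$ on $E(\Q(\omega))\setminus\{O\}$, since that
field has only one infinite place.

Suppose that Theorem~\ref{approx} fails for some $n\ge n_0$. Put
\[
H=n^2h,\qquad \Lambda=\kappa H+1,\qquad \epsilon=3e^{-\Lambda},\qquad
w=\lceil x_0\Lambda\rceil,
\]
where $x_0=0.5,\ 0.44,\ 0.37$ in the three cases. Since $h>0.069$,
\begin{equation}\label{wbounds}
\Lambda>20,\quad w\ge11,\quad w>H/5,\quad
x_0\le w/\Lambda\le x_0+0.05.
\end{equation}

By~\eqref{near}, $nP$ has a logarithm $\epsilon_0$ with
$|\epsilon_0|\le\epsilon$. The point $T=P-\epsilon_0/n$ is killed by
$n$. If it were killed by a proper divisor $\gamma$ of $n$ in
$\Z[\omega]$, we would have
\[
H/3\ge\hat h(\gamma P)\ge\lambda_\infty(\gamma P)\ge-\log\epsilon,
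\]
which is false. So $T$ generates $E[n]$ over $\Z[\omega]$. Choose
$\alpha$ prime to $n$ with $\alpha T=\Omega/n$, of least modulus in its
class modulo $n$. Then $\alpha P$ has logarithm
$(\Omega+\alpha\epsilon_0)/n$, and so
\begin{equation}\label{alpha}
|\alpha|^2h\ge\lambda_\infty(\alpha P)>1.
\end{equation}

On $X=E\times E$, with coordinates $(z_1,z_2)$, consider the elliptic
curves $\Gamma=\{z_2=0\}$ and $F=\{nz_1=\alpha z_2\}$. The
$\Q$-divisor
\[
L=\frac{5w}{n^2}F+\frac13\Gamma
\]
is ample, and $L^2=10w/3$. Choose $P'$ with $(1-\omega)P'=P$, and put
\[
Q_r=\omega^r(\alpha P',nP')\qquad(r=0,1,2).
\]
These points lie on $F$, so their canonical height with respect to $L$
is $\frac13\hat h(nP')=H/9$.

Let $\mathcal I$ be the ideal sheaf which is $(z_1^w,z_2)$ in
coordinates centred at each $Q_r$, and is trivial elsewhere. Give $z_1$
weight $1$ and $z_2$ weight $w$. Locally, $\mathcal I^d$ consists of the
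series of weighted order at least $d$.

\begin{lemma}\label{interp}
For all large $d$ divisible by $3n^2$, the map
\[
H^0(X,dL)\longrightarrow H^0(X,dL\otimes\mathcal O_X/\mathcal I^d)
\]
is surjective.
\end{lemma}

\begin{proof}
Let $Y$ be an irreducible curve on $X$, and let $m_r$ be the weighted
order of its local equation $f$ at $Q_r$. We claim that
\begin{equation}\label{curve}
L\cdot Y>m_0+m_1+m_2.
\end{equation}

Suppose first that $Y^2>0$. The derivatives $f_1=\partial f/\partial z_1$
define a non-zero section of $\mathcal O_Y(Y)$. So the local
intersection numbers $i_r$ of $f$ and $f_1$ at the points $Q_r$ have sum
at most $Y^2$. Setting $z_2=0$ shows that $i_r\ge m_r-1$. The
substitution $z_2=y^w$ multiplies $i_r$ by $w$ and turns weighted orders
into multiplicities, so also $i_r\ge m_r(m_r-1)/w$. If $m_r\ge2$, these
two bounds give
\[
i_r\ge\frac{w-1}{w^2}m_r^2>\frac9{10w}m_r^2.
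\]
Put $S=(10wY^2/9)^{1/2}>3.4$. If exactly $j$ of the $m_r$ exceed $1$,
then $\sum m_r\le3-j+\sqrt jS$, with strict inequality when $j=3$. In
all cases $\sum m_r<\sqrt3S=(L^2Y^2)^{1/2}$. The Hodge index theorem now
gives~\eqref{curve}.

If $Y^2=0$, then $Y$ is a translate of an elliptic curve
$\{(\beta z,\gamma z)\}$, with $\beta,\gamma\in\Z[\omega]$ coprime, and
\[
L\cdot Y=\frac{5w}{n^2}|n\beta-\alpha\gamma|^2+\frac13|\gamma|^2.
\]
If $Y$ is a translate of $F$, this is $n^2/3>3\ge\sum m_r$. Otherwise
$Y$ contains at most one $Q_r$, since their differences are non-torsion
points of $F$. If $\gamma=0$, then $L\cdot Y=5w$ and $\sum m_r\le w$. If
$\gamma\ne0$, then $\sum m_r\le1$, and $L\cdot Y>1$ is clear when
$|\gamma|^2\ge3$. When $\gamma$ is a unit, we have
$|n\beta-\alpha\gamma|\ge|\alpha|$, and $L\cdot Y>|\alpha|^2h>1$
by~\eqref{wbounds} and~\eqref{alpha}. This proves~\eqref{curve}.

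Let $\pi$ be the blow-up of $\mathcal I$, with exceptional Cartier
divisor $Z$. Then $-Z$ is relatively ample, and
$(\pi^*L-Z)^2=10w/3-3w>0$. The strict transform of $Y$ has intersection
number $\sum m_r$ with $Z$, as one sees by intersecting $Y$ with a
general curve $z_2=cz_1^w$ at each $Q_r$. So $\pi^*L-Z$ is ample, by the
Nakai--Moishezon criterion. Serre vanishing
and~\cite[Lemma 5.4.24]{laz} give $H^1(X,dL\otimes\mathcal I^d)=0$ for
large $d$.
\end{proof}

We now work over number fields containing $\omega$ over which $E$ has an
integral Weierstrass equation of discriminant $1$. Then $X$ extends to
an abelian scheme. Give $\mathcal O_E(O)$ its natural integral structure
and the metrics $\|1\|=e^{-\lambda_\infty}$. By pull-back this gives
$dL$ its canonical model and metrics, and the associated height is the
canonical height.

\begin{lemma}\label{small}
There is a constant $c_0$ such that, for every $d=3n^2k^2$, the space
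$H^0(X_{\bar\Q},dL)$ is spanned by integral sections whose supremum
norms at all infinite places are at most $c_0$.
\end{lemma}

\begin{proof}
Fix a non-zero integral section of $3n^2L$. Its pull-back by $[k]$ is an
integral section of $dL$ with the same supremum norms. The theta group
of $dL$ acts irreducibly on the sections~\cite[\S1]{mum}, and each of
its elements is a scalar multiple of one of finite order. At any place,
an element of the theta group multiplies the canonical norm by a
constant, which must be $1$ if the element has finite order. So the
images of our section under the elements of finite order have the
required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{approx}}
Let $d=3n^2k^2$ tend to infinity, with everything else fixed. The jets
in Lemma~\ref{interp} are the coefficients of $z_1^az_2^b$, with
$a+wb<wd$, at the three points. There are $N=\frac32wd(d+1)$ of them,
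and
\[
\textstyle\sum a\sim Nwd/3,\qquad \sum b\sim Nd/3.
\]
By the two lemmas, there are $N$ integral sections of norm at most $c_0$
whose matrix of jets has determinant $\Delta\ne0$.

Filter the jets by weight. A change of local trivialization, or of the
local parameter on either factor, acts by a triangular matrix. So does
adding a multiple of $z_2$ to $z_1$, and in this case the diagonal
entries are $1$. Compute $\Delta$ with the translates of the parameter
$-x/y$ of the equation of discriminant $1$. Then $\Delta$ is an integral
element of $\bigotimes_r(Q_r^*(dL))^{\otimes N/3}$. By the product
formula, there is an infinite place at which
\begin{equation}\label{lower}
\log\|\Delta\|\ge-NdH/9.
\end{equation}
Represent this place by an embedding fixing $\omega$. It does not change
$E$, $P$ or $\alpha$. The derivative of $-x/y$ at $O$ with respect to
the coordinate on $\C/\Omega\Z[\omega]$ has modulus $1$, so we may
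estimate $\|\Delta\|$ in the coordinates
\[
z=z_1-\alpha z_2/n\quad\text{and}\quad z_2.
\]

In these coordinates, $(1-\omega)Q_0=(\alpha P,nP)$ has logarithm
$(\Omega/n,\epsilon_0)$. After moving the origin to a suitable point
killed by $1-\omega$, we therefore have
\[
Q_r=\frac{\omega^r}{1-\omega}\Bigl(\frac\Omega n,\;\epsilon_0\Bigr).
\]
The curvature of $dL$ is translation invariant. Its pull-back to $\C^2$
is thus the trivial bundle with the metric
\[
\|f\|=|f|\exp\Bigl(-\frac{\pi d}{2V}
\bigl(5w|z|^2+\tfrac13|z_2|^2\bigr)\Bigr).
\]
The exponential is at most $1$, so it suffices to bound the determinant
of the jets of the entire functions $f=\sum c_{ij}z^iz_2^j$ which
represent our sections. Put
\[
\delta=\frac\Omega{n_0},\qquad
\ell=\log\frac{\sqrt3\,n_0^2}{5e\pi},\qquad
\phi(x,y)=\frac x2\Bigl(\ell+\log\frac x{2w}\Bigr)+\Lambda y.
\]
Cauchy's inequality, on $|z|^2=Vi/(5\pi wd)$ and $|z_2|=3$, gives
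\begin{equation}\label{cauchy}
|c_{ij}|\,\delta^i\epsilon^j\le
c_0\exp\Bigl(\frac{3\pi d}{2V}-d\,\phi\Bigl(\frac id,\frac jd\Bigr)\Bigr).
\end{equation}

For each $r$, map the unit bidisc onto
$\{|z|<\delta,\ |z_2|<\epsilon\}$ by a pair of M\"obius maps sending the
origin to $Q_r$. Their derivatives at the origin have moduli at least
$\frac23\delta$ and $\frac23\epsilon$. In the new coordinates, every
Taylor coefficient of $z^iz_2^j$ has modulus at most
$\delta^i\epsilon^j$. Expanding by the Cauchy--Binet formula and
using~\eqref{cauchy}, we get
\[
\|\Delta\|\le(N!)^2\bigl(c_0e^{3\pi d/2V}\bigr)^N
\Bigl(\frac3{2\delta}\Bigr)^{\sum a}
\Bigl(\frac3{2\epsilon}\Bigr)^{\sum b}
\sum_I\prod_{(i,j)\in I}e^{-d\phi(i/d,j/d)},
\]
where $I$ runs over the sets of $N$ pairs of non-negative integers. The
sum over $I$ is at most
\[
e^{-Ndw\ell}\prod_{i,j\ge0}\bigl(1+e^{d(w\ell-\phi(i/d,j/d))}\bigr).
\]
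The logarithm of this last product, divided by $d^3$, tends to
\begin{align*}
\iint_{x,y\ge0}\max\{0,w\ell-\phi\}\,dx\,dy
&=\frac{w^3}\Lambda\int_0^1\bigl(\ell(1-x)-x\log x\bigr)^2dx\\
&=\frac{w^3}{3\Lambda}\Bigl(\ell^2+\frac56\ell+\frac29\Bigr).
\end{align*}
Set
\[
\mathcal A=3\ell-\log\frac{3n_0}{2\Omega},\qquad
\mathcal B=\frac23\Bigl(\ell^2+\frac56\ell+\frac29\Bigr).
\]
Comparing with~\eqref{lower}, multiplying by $3/Nd$ and letting
$d\to\infty$, we obtain
\[
-\frac H3\le\frac{9\pi}{2V}-\log2+\Lambda-\mathcal Aw
+\mathcal B\frac{w^2}\Lambda.
\]
Now $9\pi/2V-\log2<\frac13$ and $H+1\le\Lambda/\kappa$. So $x=w/\Lambda$
satisfies
\begin{equation}\label{final}
\mathcal Ax-\mathcal Bx^2\le1+\frac1{3\kappa}.
\end{equation}
The left side is concave, so its minimum on $[x_0,x_0+0.05]$ is taken at
an end point. The values are as follows.
\[
\begin{array}{|c|c|c|c|c|c|}\hline
n_0&x_0&\mathcal A&\mathcal B&\text{minimum}&1+1/(3\kappa)\\\hline
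17&0.50&>5.53&<5.56&>1.359&<1.348\\
22&0.44&>6.82&<7.72&>1.488&<1.477\\
34&0.37&>9.00&<12.17&>1.633&<1.607\\\hline
\end{array}
\]
In each case~\eqref{final} contradicts~\eqref{wbounds}.\hfill\qed

\subsection{Proof of Theorem~\ref{main} for large indices}
Let $n\ge17$ be prime to $3$, and either square-free or equal to $25$.
Suppose that $B_n$ has no primitive divisor. By~\eqref{psi} and
Lemma~\ref{heights}(b),
\[
\lambda_f(nP)\le\log\Psi_n+\sum_{d\mid n,\ \mu(d)=-1}
\Bigl(\frac H{d^2}+0.32\Bigr),
\]
where $H=n^2h>0.069n^2$. If $n\ge34$, then~\eqref{elem} gives
\[
\lambda_f(nP)\le\log n+0.342H+0.064n<0.45H.
\]

If $n<34$, then $n$ has just one odd prime factor $p$.
By~\eqref{ranks} and Lemma~\ref{prim}, $\Psi_n$ divides $p$, and
$\log\Psi_n\le\lambda_f(\frac npP)\le H/p^2+0.32$. For odd $n$ we get
$\lambda_f(nP)\le2H/p^2+0.64$. This is less than $0.04H$ for $n=17,19$,
and less than $0.3H$ for $n=23,25,29,31$. For $n=22,26$ we get
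\[
\lambda_f(nP)\le\Bigl(\frac14+\frac2{121}\Bigr)H+0.96<0.3H.
\]
As $\lambda_\infty(nP)=H-\lambda_f(nP)$, each of these bounds
contradicts Theorem~\ref{approx}. By Remark~\ref{rad} and
Section~\ref{isog}, only $n=6,7,8,10,11,13,14$ remain.

\section{Primitive divisors in specific terms}\label{specific}

\subsection{Division polynomials}
For $n\ge4$, the product $\prod_{d\mid n}\psi_d^{\mu(n/d)}$ is a binary
form $F_n(x^3,4D)$ over $\Z$, of degree $J(n)/6$; see~\cite{eis,pi}. Its
roots are the values of $\xi$ at the points of order $n$.

\begin{lemma}\label{forms}
For $n\ge5$ we have $\Psi_n=3^{-g\deg F_n}|F_n(s,t)|$. Suppose also that
$3\nmid n$, and that $F_n=GG'$, where the forms $G$ and $G'$ have
algebraic integer coefficients. Then $3^{-g\deg G}G(s,t)$ is an
algebraic integer dividing $\Psi_n$.
\end{lemma}

\begin{proof}
By~\eqref{psi} and~\eqref{mult},
\[
\log\Psi_n=J(n)\lambda_f(P)+\log|F_n(\xi,1)|-\tfrac14J(n)\log3,
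\]
and~\eqref{lamf} gives the formula. If $3\nmid n$, then $\lambda_v$
vanishes at the points of order $n$ for each $v\mid3$. By~\eqref{lamp},
every root $\theta$ of $F_n$ then has $\ord_3(4\theta+1)\ge\frac32$.
Hence $\ord_3(s-\theta t)\ge g$. Apply this to both $G$ and $G'$.
\end{proof}

Throughout this section and the next, we assume that $B_n$ has no
primitive divisor and seek a contradiction. By Lemma~\ref{prim}
and~\eqref{lamp}, $\Psi_n$ is a square-free divisor of $n$, and for
$p\ge5$,
\begin{equation}\label{sixth}
p\mid\Psi_n\ \Longrightarrow\
\begin{cases}p^6\mid t&\text{if }n=p,\\
p^6\mid t'&\text{if }n=2p.\end{cases}
\end{equation}

\subsection{The case $n=6$}
Here $F_6=(s-2t)\bigl((s+t)^3+54s^2t\bigr)$. In the
coordinates~\eqref{uv},
\[
\Psi_6=3^{\pm1}\bigl|u\bigl(2v^3-(u+v)^3\bigr)\bigr|,
\]
with the minus sign when $u\equiv v\pmod3$. As $\Psi_6\mid6$, we have
$|u|\le2$. Checking the resulting cubics in $v$ leaves
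\[
\pm(u,v)=(1,0),\ (1,1),\ (1,4),\ (2,-1),\ (1,-1).
\]
The first four give torsion values. The last has $\Psi_6=6$ and
$\xi(2P)=-\frac15$. Then $\lambda_3(2P)=\frac14\log3$, which contradicts
Lemma~\ref{prim}.

\subsection{The cases $n=7$, $13$ and $14$}
The form $F_7$ is the product of $G_7=7s^2-st+t^2$ and
\[
s^6+141s^5t-363s^4t^2-1924s^3t^3-741s^2t^4-48st^5+t^6.
\]
Lemma~\ref{forms} gives $G_7(s,t)\le7\cdot27$, so $7^6\nmid t$ and
$\Psi_7=1$. Thus $(2t-s)^2+27s^2\in\{4,36,108\}$, which forces
$\xi=\frac12$ or $\frac15$. But these have $\Psi_7=41$ and $43$.

The equation $x(3P)=\omega x(P)$, with $x(P)\ne0$, defines points of
orders $7$ and $13$. Taking its norm shows that $F_{13}$ has the factor
\[
G_{13}=\bigl(\tfrac52s^2+8st+t^2\bigr)^2+\tfrac{27}4s^2(s-2t)^2.
\]
As $G_{13}(s,t)\le13\cdot3^6$, we have $13^6\nmid t$ and $\Psi_{13}=1$.
So $|s(s-2t)|\le2\cdot3^{2g-3/2}$. Since $3^{\lceil g\rceil}$ divides
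$s-2t$, this again forces $\xi=\frac12$ or $\frac15$. For both,
$3^{-4g}G_{13}(s,t)=7$, a contradiction.

The sextic form $G_{14}=G_7(s',t')/G_7(s,t)$ divides $F_{14}$. For
$\xi=\frac12$ and $\frac15$, the value of $3^{-6g}G_{14}$ is $31$ and
$37$ respectively, so we may suppose that $M^*\ge16$. Since
$\frac{27}{28}M^2\le G_7\le9M^2$, Lemma~\ref{heights}(a) gives
\[
\Psi_{14}\ge3^{-6g}G_{14}(s,t)>0.07\,(M^*)^{3/2}>4.
\]
Hence $7\mid\Psi_{14}$. Now~\eqref{sixth} gives $M^*\ge(7/3)^6$, and the
same inequality gives $\Psi_{14}>14$.

\subsection{The case $n=8$}
This index is also treated in~\cite{yab}. We have $F_8(s,t)=F_4(s',t')$,
and
\[
2F_4(s,t)=(4s+t)^2-3(2s-t)^2,\qquad 4s'+t'=F_4(s,t)^2.
\]
So $a=3^{-2g}F_4(s,t)$ and $b=3^{-4g}(2s'-t')$ satisfy
$a^4-3b^2=\pm2\Psi_8$. Here $a$ is an integer, and hence so is $b$.
Working modulo $3$ leaves
\[
3b^2-a^4=2\qquad\text{or}\qquad a^4-3b^2=4.
\]

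Luca and Walsh~\cite{lw} proved that, for odd positive $A$ and $B$, a
positive solution of $AX^2-BY^4=2$ must come from one of the two
smallest positive solutions of $AX^2-BZ^2=2$. For $(A,B)=(3,1)$ these
have $Z=1$ and $Z=5$. So the first equation gives $|a|=|b|=1$.

In the second equation $a$ and $b$ are even, and $4(a/2)^4-3(b/2)^2=1$.
Bennett and Walsh~\cite{bw} proved that $A^2X^4-BY^2=1$ has at most one
positive solution when $A>1$. So $|a|=|b|=2$.

Finally, $3^{-4g}s'=(a^2+b)/6$ and $3^{-4g}t'=(a^2-2b)/3$. In either
case $M^*<5$, contrary to Lemma~\ref{heights}(c).

\section{Two special cases}\label{special}

For $n=10$ and $n=11$ we write $F_n$ as a norm from a field of small
degree, in which the relevant group of units has rank one. Both norm
identities can be checked by expansion; see Appendix~\ref{comps}.

\subsection{The case $n=10$}
Let $\rho=\sqrt[3]{10}$. Then $F_{10}=\Norm q$, where
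\begin{align*}
q(s,t)&=q_0+3s(s+t)(s-2t)\bigl((2s+5t)\rho-(s-2t)\rho^2\bigr),\\
q_0&=s^4-59s^3t-39s^2t^2-59st^3+t^4.
\end{align*}
The primes $2$ and $5$ are totally ramified in $\Q(\rho)$. Also $q_0$ is
odd, and $q_0\equiv(s-t)^4\pmod5$. So either $\Psi_{10}=1$, or
$\Psi_{10}=5$ and $s\equiv t\pmod5$.

An integral basis of $\Q(\rho)$ is $1,\rho,\tau$, where
$\tau=(1+\rho+\rho^2)/3$. The classical fundamental unit
$(23+11\rho+5\rho^2)/3$ has inverse $2\tau-\rho-3$, whose square is
\[
\varepsilon=1+6\rho-3\rho^2=4+9(\rho-\tau).
\]

Suppose that $\Psi_{10}=1$. By Lemma~\ref{forms},
$3^{-4g}q(s,t)=c_0+c_1\rho+c_2\tau$ is a unit, and
\[
(c_1,c_2)=3^{2-4g}s(s+t)(s-2t)\cdot(s+t,\;2t-s).
\]
For each value of $g$ we have $3\mid c_2$. As
$\varepsilon\equiv1\pmod3$, the unit must be $\pm\varepsilon^k$, with
$k\ne0$. The binomial theorem gives, $3$-adically,
\begin{equation}\label{binom}
4^{-k}\varepsilon^k\equiv1+\tfrac94k(\rho-\tau)\pmod{81k(k-1)}.
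\end{equation}
Hence $3t/(s+t)=(c_1+c_2)/c_1$ is divisible by $9(k-1)$ in $\Z_3$. So
$k\ne1$ and $\ord_3t>\ord_3(k-1)$; in particular $3\mid t$. The formula
for $q$ now gives $c_1/c_0\equiv\frac94\pmod{9t}$, whereas~\eqref{binom}
gives $c_1/c_0\equiv\frac94k\pmod{81(k-1)}$. Together these make $k-1$
divisible by $3(k-1)$ in $\Z_3$, which is impossible.

Suppose that $\Psi_{10}=5$. Put $z=(4s+t)/s\ne0$. By~\eqref{sixth},
$z\in25\Z_5$. We have $q(1,-4)=3^6(5+2\rho+\rho^2)$, and the last factor
has norm $5$. So $\beta=q(1,z-4)/q(1,-4)$ is a rational multiple of a
unit, and its $5$-adic logarithm lies in $\Q_5+\Q\log\varepsilon$.
Differentiating $q$ gives
\[
\log\beta\equiv-\tfrac19(5+\rho)z\pmod{5z}.
\]
On the other hand, the terms of degrees $1$, $2$ and $5$ in the
logarithmic series give $\log\varepsilon\equiv\rho+\rho^2\pmod5$. The
coefficients of $\rho$ and $\rho^2$ in the two logarithms are not
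proportional, which is a contradiction.

\subsection{The case $n=11$}
Let $\varpi^2=11+2\sqrt{33}$, so that $\varpi^4-22\varpi^2-11=0$. Here
we put $u=(s-2t)/9$ and $v=(4s+t)/9$. Then
\begin{equation}\label{norm11}
F_{11}(s,t)=-3^{30}\Norm q(u,v),
\end{equation}
where $4q=q_0+q_1\sqrt{33}+(q_2+q_3\sqrt{33})\varpi$ and
\begin{align*}
q_0&=4v^5-14uv^4+13u^2v^3-85u^3v^2+5u^4v-4u^5,\\
q_1&=3u^2v(v^2-5uv+u^2),\\
q_2&=-3uv(2v^3-3uv^2+9u^2v+u^3),\\
q_3&=3u^2v(v^2+uv+u^2).
\end{align*}
The form $q$ is monic in $v$, so~\eqref{norm11} shows that its
coefficients are integral away from $3$. Thus $q(u,v)$ is a unit away
from $3$ and $11$. The same holds at the five torsion values, where
$F_{11}$ is $11$ or, up to sign, a power of $3$.

The field $\Q(\varpi)$ has a single prime above each of $3$ and $11$. If
a bar denotes $\varpi\mapsto-\varpi$, then in all these cases $q/\bar q$
is a unit of norm $1$ over $\Q(\sqrt{33})$. Such units form a group of
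rank one, because $\Q(\varpi)$ has two real places and one complex
place. Write the $11$-adic logarithm as
\[
\log q=L_0+L_1\varpi+L_2\varpi^2+L_3\varpi^3,\qquad L_i\in\Q_{11}.
\]
Then $\log(q/\bar q)=2(L_1\varpi+L_3\varpi^3)$. So the vectors
$(L_1,L_3)$ attached to $P$ and to the torsion values lie on a single
line through the origin. They are unchanged by scaling $(u,v)$.

Suppose first that $11\nmid t$. Scale so that $t=1$; then
$u\in\Z_{11}$ and $v=1+4u$. Modulo $11$ we have
$q\equiv1+x_1\varpi+x_2\varpi^2+x_3\varpi^3$, where
\begin{align*}
x_1&=4u+3u^2+2u^4+u^5,\\
x_2&=-u^2+4u^3+2u^4+u^5,\\
x_3&=-u^2-2u^3-2u^4+4u^5.
\end{align*}
So $L_1$ and $L_3$ are power series in $u$ over $\Z_{11}$, with
coefficients tending to $0$, and
\[
L_1\equiv x_1,\qquad L_3\equiv x_3-x_1x_2+4x_1^3\pmod{11}.
\]
The torsion values $\xi=2,0,-1,-\frac14$ have $u\equiv0,1,7,8$
respectively. At $u\equiv1$ we find $(L_1,L_3)\equiv(-1,1)$. The line is
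therefore $L_3+cL_1=0$, with $c\equiv1\pmod{11}$. The series
$f=L_3+cL_1$ vanishes at $P$ and at these four torsion values, and its
reduction is
\begin{equation}\label{fbar}
\tilde f=x_1+x_3-x_1x_2+4x_1^3.
\end{equation}
By Appendix~\ref{comps}, the roots of $\tilde f$ in $\mathbb F_{11}$ are
$0,1,8$, which are simple, and $7$, which is double. By the Weierstrass
preparation theorem, $f$ has at most five zeros in $\Z_{11}$, counted
with multiplicity. At $(u,v)=(1,1)$, which corresponds to $\xi=-1$, we
have exactly
\[
\partial q/\partial u=3q,\qquad \partial q/\partial v=2q.
\]
So $\xi=-1$ is a double zero of $f$. The torsion values thus account for
all five zeros, and none is left for $P$.

Suppose finally that $11\mid t$. As $F_{11}\equiv-t^{20}\pmod{11}$, we
have $11\mid\Psi_{11}$. By~\eqref{sixth}, $z=t/u$ is a non-zero element
of $11^6\Z_{11}$. Now $(u:v)=(1:4+z)$, and $q(1,4)$ is a uniformizer at
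$11$. Differentiating $q$ gives
\[
\log\frac{q(1,4+z)}{q(1,4)}\equiv
\frac z8\bigl(27+11\varpi+41\varpi^2+9\varpi^3\bigr)\pmod{11z}.
\]
The values of $L_3+cL_1$ at $P$ and at $\xi=\infty$ therefore differ by
$20z/8$ modulo $11z$. They cannot both vanish.

This finishes the proof of Theorem~\ref{main}.\hfill\qed

\section{The second primitive divisor}\label{second}

We now prove Theorem~\ref{two}. Write $R=(U,V,W)$. Since $m$ is
cube-free, the integers $U$, $V$ and $mW$ are pairwise coprime, and
$|UV|\ge2$. The map
\[
(U,V,W)\longmapsto(-UV/W^2,\;-U^3/W^3)
\]
is an isogeny, with kernel $C[\vartheta]$, from $C$ to $y^2+my=x^3$.
This equation has discriminant $-27m^4$, so it is minimal. Hence $(W_n)$
is the sequence of denominators attached to $\vartheta R$, and
Section~\ref{local} applies to it. By the argument of Remark~\ref{rad},
we may suppose that $n$ is square-free or equal to $8$.

\subsection{The case $n=3$}
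At the image of $R$, the division polynomials of $y^2+my=x^3$ take the
values
\[
\psi_2=\frac{V^3-U^3}{W^3},\qquad
\psi_3=-\frac{3UVS}{W^8},\qquad S=U^6+U^3V^3+V^6.
\]
As $S>3$ and $9\nmid S$, there is a prime $p\ne3$ dividing $S$, and it
does not divide $UV$. Neither $p$ nor any prime factor of $UV$ divides
$U^6-V^6$. Modulo each of these primes, the image of $R$ is therefore a
non-singular point of order $3$. So $W_3$ has two primitive divisors.

\subsection{The case $n\ge5$}
Apply Section~\ref{isog} with $P=R$ and $D=-432m^2$. Write $n=k$ and
$j=0$, or $n=3k$ and $j=2$, where $3\nmid k$. By~\eqref{psi},
\[
\ord_p\Bigl(\prod_{d\mid n}W_d^{\mu(n/d)}\Bigr)\log p
=\Theta_p(j,k)+\Theta_p(j+1,k).
\]
The primes which are not primitive divisors of $W_n$ contribute at most
$\log n$ in total. Lemma~\ref{theta}(b) gives $\Theta(j+1,k)>\log n$;
when $n=6$ the bound it gives is $54h-0.78$. So some primitive divisor
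of $W_n$ has $\Theta_p(j+1,k)>0$. By Lemma~\ref{theta}(a), it remains to
find a primitive divisor $p\ne3$ with $\Theta_p(j,k)>0$.

Suppose that $n=k$. The $k$th term of the sequence attached to $R$, on a
minimal model of $C$, has a primitive divisor $p$. For $k>5$ this is
Theorem~\ref{main}. For $k=5$ it follows from Lemmas~\ref{prim}
and~\ref{forms} and the computation in~\cite[Section 5.4]{eis}, which
shows that $F_5(s,t)=\pm3^\beta5^\gamma$, with $\gamma\le1$, has no
solution coming from a non-torsion point of $C$. We have
$\Theta_p(0,k)>0$, and $p\ne3$ by~\eqref{ranks}. The isogeny and its
dual preserve the kernels of reduction, and $3\nmid k$. So $p$ also has
rank of apparition $k$ in $(W_n)$.

Suppose that $n=3k$. With $c=\gcd(3,U+V)$, we have
\[
s=(U^2-UV+V^2)/c,\qquad t=-(U+V)^2/c,\qquad s+t=3UV/c.
\]
As $|U|+|V|\le\frac32|UV|$, it follows that $M^{1/2}\le|s+t|\le M$.
By~\eqref{chi} and Lemma~\ref{heights}(a),
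\[
3h-1.08\le\chi(\vartheta R)\le6h+0.8.
\]
The same holds for each multiple of $R$, so
\[
\Theta(2,k)\ge3k^2h-1.08-\sum_{d\mid k,\ \mu(d)=-1}
\Bigl(\frac{6k^2h}{d^2}+0.8\Bigr).
\]
Recall that $h>0.105$. For $k=5,7$ the right side exceeds $5$. For
$k\ge10$ it exceeds $0.099k^2-0.16k-1.08$, by~\eqref{elem}. In both
cases $\Theta(2,k)>\log3k$. This gives the required prime, which is not
$3$ by~\eqref{ranks}.

Only $k=2$ is left. By~\eqref{chi} and the duplication formula on $C$,
it suffices to find a prime $p\ge5$ dividing $(U^3+2V^3)(2U^3+V^3)$.
Neither factor is divisible by $4$ or by $9$. If there were no such
prime, both would have modulus at most $6$, forcing $|U|,|V|\le1$. This
contradiction proves Theorem~\ref{two}.\hfill\qed

\appendix
\section{Computations}\label{comps}

\subsection{Division polynomials}
The forms $F_n$ come from the usual recurrence for $\psi_n$. In
particular,
\[
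F_5=5s(s-2t)^3+t(5s-t)^3,\qquad F_{10}=F_5(s',t')/F_5(s,t).
\]
The coefficients of $F_7$, $F_{10}$ and $F_{11}$ are tabulated
in~\cite{eis}. In the first arXiv version of that table, the entries
$3626$ in $F_7$ and $542232$ in $F_{10}$ should carry minus signs.

\subsection{Values modulo $11$}
The polynomial~\eqref{fbar} takes the following values.
\[
\begin{array}{|c|ccccccccccc|}\hline
u&0&1&2&3&4&5&6&7&8&9&10\\\hline
x_1&0&10&7&4&5&4&6&4&0&4&0\\
x_2&0&6&4&9&5&10&9&8&0&8&7\\
x_3&0&10&10&10&8&8&5&3&0&6&6\\\hline
\tilde f&0&0&8&3&4&8&7&0&0&3&6\\\hline
\end{array}
\]
At its roots,
\[
\tilde f'(0)=4,\quad \tilde f'(1)=1,\quad \tilde f'(8)=5,\quad
\tilde f'(7)=0,\quad \tilde f''(7)=1.
\]

\end{document}
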